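\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}_h}
\newcommand{\Y}{\mathcal{Y}_h}

\begin{document}

\title{The variance of squares modulo a composite number, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Aryan's upper and lower bounds for the variance of the number of squares modulo a square-free $q$ in an interval. The proof is an induction on the prime factors of $q$ and uses no exponential sums. It sharpens the bounds, and it gives an exact formula when all the prime factors of $q$ are $3$ modulo $4$.
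\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Aryan \cite[Theorem 1.1]{Ar}, which describes how the number of squares modulo $q$ in a random interval fluctuates. We discuss the squares first, and then other sets defined by the Chinese Remainder Theorem.

\subsection*{Squares modulo $q$ in intervals}

Let $q$ be square-free and let $h$ be a positive integer. For $n$ uniformly distributed modulo $q$, put
\[
\X(n)=\#\{1\le m\le h:\ n+m\text{ is a square modulo }q\},
\]
where squares need not be coprime to $q$. The squares have density $\delta_q=\prod_{p\mid q}\delta_p$, with $\delta_2=1$ and $\delta_p=(p+1)/(2p)$ for odd $p$. Hence $\E(\X)=\delta_qh$. In terms of $P=\phi(q)/q$ and the number $\omega(q)$ of prime factors of $q$, we have
\begin{equation}\label{density}
2^{\omega(q)}P\,\delta_q=\prod_{p\mid q,\ p>2}\Big(1-\frac1{p^2}\Big)\in\Big[\frac12,1\Big].
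\end{equation}

For a prime modulus, the fluctuations of $\X$ were studied by Davenport and Erd\H{o}s \cite{DE}. For $\omega(q)\to\infty$, Kurlberg and Rudnick \cite{KR} proved that the squares have Poisson statistics, and Granville and Kurlberg \cite{GK} extended this to more general sets. The model for our argument is an older identity for reduced residues, from \cite{HS}; see also \cite{Go}. It is expressed through the quantities
\[
B_r(h)=t\Big(1-\frac tr\Big),\qquad\text{where } t\equiv h \pmod r,\quad 0\le t<r.
\]

\begin{thm}[Hausman and Shapiro]
For $q$ square-free, the variance of the number of integers in $(n,n+h]$ that are coprime to $q$ equals
\[
\sum_{r\mid q}\frac{B_r(h)}{r}\prod_{p\mid q/r}\Big(1-\frac2p\Big).
\]
\end{thm}

We shall trap $\Var(\X)$ between two sums of this shape. All three of Aryan's bounds can then be read off, in the following slightly stronger form. We leave aside $q\le2$, where every integer is a square and the variance is zero.

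\begin{theorem}\label{main}
Let $q>2$ be square-free and let $h$ be a positive integer. Then
\begin{equation}\label{upper}
\Var(\X)\le \delta_qh\prod_{\substack{p\mid q\\ p\equiv1\ (4)}}\Big(1+\frac1{\sqrt p}\Big)
\le\frac{h}{2^{\omega(q)}P}\prod_{p\mid q}\Big(1+\frac1{\sqrt p}\Big),
\end{equation}
and, with an absolute implied constant,
\begin{equation}\label{lower}
\Var(\X)\gg\frac{h}{4^{\omega(q)}P}\sum_{\substack{r\mid q\\ r>h^2}}\ \prod_{p\mid r}\Big|1-\frac3{\sqrt p}\Big|.
\end{equation}
If every prime factor of $q$ is $3$ modulo $4$, then
\begin{equation}\label{exact}
\Var(\X)=\frac{\delta_q}{2^{\omega(q)}}\sum_{r\mid q}B_r(h)\le\delta_qh\le\frac{h}{2^{\omega(q)}P^2}.
\end{equation}
\end{theorem}

Aryan's bounds are the rightmost members of \eqref{upper} and \eqref{exact}, and \eqref{lower} without the absolute values.

\begin{remark}
One correction to \cite{Ar} is needed. There the mean of $\X$ is taken to be $\mu=h/(2^{\omega(q)}P)$, and the bounds are displayed for $\E(\X-\mu)^2$, which is identified with the variance. By \eqref{density} the true mean is a little smaller than $\mu$, and
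\[
\E(\X-\mu)^2=\Var(\X)+(\mu-\delta_qh)^2 .
\]
So \eqref{lower} gives the lower bound exactly as printed. Theorem \ref{main} also gives the upper bounds as printed when $\mu-\delta_qh\le1$, but for large $h$ they are false with the centre $\mu$. For example, if $q=3$ and $h=180$, then $\X=120$ and $\mu=135$. Thus $\E(\X-\mu)^2=225$, while the two bounds are $212.9\ldots$ and $202.5$. The upper bounds must therefore be centred at the true mean, as \cite{Ar} intends and as we have done. Their right-hand sides need no change.
\end{remark}

\begin{remark}
The proof in \cite{Ar} begins with an exponential expansion for tuples of reduced residues, whose coefficients are evaluated by Gauss sums. It then needs two estimates for
\[
\sum_{\substack{a\bmod r\\ (a,r)=1}}\Big|\sum_{m=1}^{h}e\Big(\frac{am}{r}\Big)\Big|^2 ,
\]
namely an upper bound quoted from Montgomery and Vaughan \cite{MV}, and a lower bound for $r>h^2$ that is stated without proof. We need none of these steps. The Legendre symbol is removed at each prime by the Cauchy--Schwarz inequality, before the primes are combined. What remains is the number of pairs in $\{1,\dots,h\}$ that are congruent modulo $r$. This number is known exactly, so one computation serves for both the upper and the lower bound.
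\end{remark}

\begin{remark}
The ingredients are classical. The reduction to congruent pairs is the idea behind the formula of Hausman and Shapiro. For squares it appears in \cite[Section 2]{KR}, where the local error terms are multiplied out and estimated afterwards. Our induction is an instance of the familiar tensorization of inequalities between positive semidefinite forms, as in the Schur product theorem. The identity \eqref{jacobsthal} is due to Jacobsthal, and reading it as an orthogonality relation goes back to Paley \cite{Pa}; see \cite{Jo} for the history. The proof of Theorem \ref{main} relies on none of the cited papers.
\end{remark}

\subsection*{Sets with small Fourier coefficients}

For each $p\mid q$ let $A_p$ be any subset of $\Z/p\Z$. In this setting we write $\delta_p=|A_p|/p$ and
\[
\Y(n)=\#\{1\le m\le h:\ n+m\bmod p\in A_p\text{ for all }p\mid q\}.
\]
The same induction recovers Aryan's bound for sets without additive structure. His Theorem 1.2 is the case $|A_p|=(p+1)/2$ of the next statement.

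\begin{theorem}\label{general}
Suppose that $\big|\sum_{x\in A_p}e(ax/p)\big|\le c_p\sqrt p$ whenever $p\mid q$ and $p\nmid a$. Then
\[
\Var(\Y)\le h\prod_{p\mid q}(\delta_p^2+c_p^2).
\]
\end{theorem}

\subsection*{Notation}

The letter $p$ denotes a prime, and $e(x)=e^{2\pi ix}$. We write $f_p$ for the indicator function of $A_p$, viewed as a periodic function on $\Z$. The symbols $f,\delta,\alpha,\beta$ are extended from prime to square-free indices by taking products; thus $f_q=\prod_{p\mid q}f_p$ and $\beta_1=1$. The average over $n$ in a full period is $\E_n$. A \emph{vector} is a real function on $\Z/p\Z$, and we put $\langle u,v\rangle=\sum_bu_bv_b$ and $\|u\|^2=\langle u,u\rangle$.

\section{Main estimate}

The following lemma passes from the prime factors of $q$ to $q$ itself. It holds for arbitrary sets $A_p$.

\begin{lemma}\label{induction}
For each $p\mid q$ let $\alpha_p,\beta_p\ge0$ satisfy $\alpha_p+\beta_p/p=\delta_p^2$, and suppose that
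\begin{equation}\label{hyp}
\E_n\Big(\sum_{b\bmod p}f_p(n+b)u_b\Big)^2\le\beta_p\|u\|^2
\qquad\text{whenever }\sum_bu_b=0.
\end{equation}
Then
\begin{equation}\label{conc}
\Var(\Y)\le\sum_{r\mid q}\alpha_{q/r}\beta_rB_r(h)\le h\prod_{p\mid q}(\alpha_p+\beta_p).
\end{equation}
If instead \eqref{hyp} holds with $\ge$ for every $p\mid q$, then so does the first inequality in \eqref{conc}.
\end{lemma}

\begin{proof}
Let $x$ be any vector, and let $u$ be $x$ minus its average. Then $\sum_bf_p(n+b)x_b$ is the constant $\delta_p\sum_bx_b$ plus the function $\sum_bf_p(n+b)u_b$, which has mean zero in $n$. Since $\|u\|^2=\sum_bx_b^2-\frac1p(\sum_bx_b)^2$, the hypothesis gives
\begin{equation}\label{oneprime}
\E_n\Big(\sum_bf_p(n+b)x_b\Big)^2\le\alpha_p\Big(\sum_bx_b\Big)^2+\beta_p\sum_bx_b^2 .
\end{equation}

For a finite set $I\subset\Z$ define
\[
S_q(I)=\E_n\Big(\sum_{m\in I}f_q(n+m)\Big)^2,\qquad
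N_r(I)=\#\{(m,m')\in I^2:\ r\mid m-m'\}.
\]
Write $q=pq'$ and $I_b=\{m\in I: m\equiv b \pmod p\}$. The residues of $n$ modulo $p$ and modulo $q'$ are independent. Fix the second one and apply \eqref{oneprime} with $x_b=\sum_{m\in I_b}f_{q'}(n+m)$. Averaging over $n$ modulo $q'$, we obtain
\[
S_q(I)\le\alpha_pS_{q'}(I)+\beta_p\sum_{b\bmod p}S_{q'}(I_b).
\]
We have $S_1(I)=N_1(I)$, and $\sum_bN_r(I_b)=N_{pr}(I)$ for $r\mid q'$. So induction on $\omega(q)$ shows that, for every $I$,
\begin{equation}\label{pairs}
S_q(I)\le\sum_{r\mid q}\alpha_{q/r}\beta_rN_r(I).
\end{equation}

Take $I=\{1,\dots,h\}$. If $h=kr+t$ with $0\le t<r$, then
\[
N_r(I)=t(k+1)^2+(r-t)k^2=\frac{h^2}{r}+B_r(h).
\]
The terms $h^2/r$ contribute $h^2\prod_{p\mid q}(\alpha_p+\beta_p/p)=(\delta_qh)^2$ to \eqref{pairs}. This is the square of the mean of $\Y$, and subtracting it proves the first inequality in \eqref{conc}. If \eqref{hyp} is reversed, then so is each estimate up to this point. The second inequality in \eqref{conc} holds because $B_r(h)\le t\le h$.
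\end{proof}

\section{The variance of squares modulo $q$}

Now let $A_p$ be the set of squares modulo $p$. Put $\varepsilon_p=2/\sqrt p$ if $p\equiv1\pmod4$, and $\varepsilon_p=0$ if $p\equiv3\pmod 4$. In both cases $0\le\varepsilon_p<1$.

\begin{lemma}\label{local}
If $p$ is odd and $\sum_bu_b=0$, then
\[
\frac{\delta_p}2(1-\varepsilon_p)\|u\|^2\le\E_n\Big(\sum_bf_p(n+b)u_b\Big)^2\le\frac{\delta_p}2(1+\varepsilon_p)\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the Legendre symbol modulo $p$, and put $v_n=\sum_b\chi(b-n)u_b$. For $a\ne b$ in $\Z/p\Z$ we have
\begin{equation}\label{jacobsthal}
\sum_n\chi(a-n)\chi(b-n)=\sum_{n\ne b}\chi\Big(1+\frac{a-b}{b-n}\Big)=\sum_{y\ne1}\chi(y)=-1,
\end{equation}
while for $a=b$ the first sum is $p-1$. Hence $\|v\|^2=p\|u\|^2-(\sum_bu_b)^2=p\|u\|^2$. Replacing $n$ by $-n$ and using $2f_p=1+\chi+\mathbf 1_{\{0\}}$, we find that the average in the lemma equals
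\[
\frac{\|u+v\|^2}{4p}=\frac{\delta_p}{2}\Big(\|u\|^2+\frac{2\langle u,v\rangle}{p+1}\Big).
\]
If $p\equiv3\pmod4$, then $\chi$ is odd, so $\langle u,v\rangle=\sum_{n,b}\chi(b-n)u_nu_b=0$. If $p\equiv1\pmod4$, we use $|\langle u,v\rangle|\le\|u\|\|v\|=\sqrt p\,\|u\|^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $q_0$ be the odd part of $q$. Replacing $q$ by $q_0$ changes neither $\X$ nor $\delta_q$. By Lemma \ref{local} we may apply Lemma \ref{induction} to the modulus $q_0$ with
\[
\alpha_p=\frac{\delta_p}2\Big(1\mp\frac{\varepsilon_p}p\Big),\qquad\beta_p=\frac{\delta_p}2(1\pm\varepsilon_p),
\]
taking the upper signs for an upper bound and the lower signs for a lower bound. Indeed, these numbers are positive, and $\alpha_p+\beta_p/p=\frac{\delta_p}2(1+\frac1p)=\delta_p^2$.

With the upper signs, $\alpha_p+\beta_p\le\delta_p(1+\varepsilon_p/2)$, so \eqref{upper} follows from \eqref{conc} and \eqref{density}. If every prime factor of $q$ is $3$ modulo $4$, then $\alpha_p=\beta_p=\delta_p/2$ for both choices of sign. The upper and lower bounds then coincide, which gives \eqref{exact}.

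With the lower signs, $\alpha_p\ge\delta_p/2$. All terms of the divisor sum are non-negative, and $B_d(h)=h(1-h/d)$ for $d>h$. Therefore
\begin{equation}\label{stronglower}
\Var(\X)\ge\frac{\delta_qh}{2^{\omega(q)}}\sum_{\substack{d\mid q_0\\ d>h}}\Big(1-\frac hd\Big)\prod_{p\mid d}(1-\varepsilon_p).
\end{equation}
We compare this with \eqref{lower} term by term; by \eqref{density} the factors in front agree to within a factor of $2$. Let $r\mid q$ with $r>h^2$ and $r\neq2$, and let $d$ be the odd part of $r$. Then $d\ge3$ and $h^2<2d$, so $h/d<\sqrt{2/3}$. Moreover
\[
\prod_{p\mid r}\Big|1-\frac3{\sqrt p}\Big|\ll\prod_{p\mid d}(1-\varepsilon_p),
\]
because $0<1-3/\sqrt p\le1-\varepsilon_p$ for $p\ge11$, and the four smaller primes affect only the constant. Each $d$ arises from at most two values of $r$, so \eqref{stronglower} accounts for all these terms. The remaining term $r=2$ contributes $O(\delta_q)$ and occurs only if $h=1$, in which case $\Var(\X)=\delta_q(1-\delta_q)\ge\delta_q/3$. This proves \eqref{lower}.
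\end{proof}

\section{The general case}

For general sets, Parseval's identity takes the place of Lemma \ref{local}.

\begin{proof}[{\bf Proof of Theorem \ref{general}}]
We may take each $c_p$ as small as the hypothesis allows. Then $c_p\sqrt p\le|A_p|=p\delta_p$, so $\beta_p=c_p^2$ and $\alpha_p=\delta_p^2-c_p^2/p$ are non-negative. Write $\widehat g(a)=\sum_{b\bmod p}g(b)e(ab/p)$. If $\sum_bu_b=0$, then $\widehat u(0)=0$, and
\[
\E_n\Big(\sum_bf_p(n+b)u_b\Big)^2=\frac1{p^2}\sum_{a\ne0}|\widehat{f_p}(a)|^2|\widehat u(a)|^2\le c_p^2\|u\|^2 .
\]
Thus Lemma \ref{induction} applies, and $\alpha_p+\beta_p\le\delta_p^2+c_p^2$.
\end{proof}

\end{document}
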